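\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rsf}{\rho_\text{sf}}
\newcommand{\rsad}{\rho_\text{sad}}

\begin{document}

\title{Following unpinned vortices through a supersolid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pulsar glitch is thought to require superfluid vortices to leave their pinning sites and travel through a crystal. We determine this motion analytically for a weakly damped point vortex in a triangular supersolid of general density profile, including the superflow past the crystal and its backflow. We obtain the basins of attraction of the pinning sites, the capture time and the mean displacement. When the superflow is of the order of the damping, the dynamics reduces to a map that is the same for all profiles. Every vortex then comes to rest, unless the rescaled superflow belongs to a closed set of zero area. Escape first becomes possible at $\sqrt{7/3}$ times an explicit velocity proportional to the damping, far below the velocity needed for unpinning.
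\end{abstract}

\section{Introduction}\label{sec:introduction}

A superfluid can slow its rotation only by moving its vortices outward. If a crystal holds them in place, a velocity lag builds up between the superfluid and the crystal. The sudden relaxation of this lag in the inner crust of a neutron star is the standard explanation of pulsar glitches~\cite{AndersonItoh}. Dipolar supersolids offer the same ingredients in the laboratory: their vortices have been observed~\cite{Casotti}, and simulations of their spin-down display glitches~\cite{Poli}. In both systems one would like to know where a displaced vortex stops, how long this takes, and whether it stops at all.

Bland, Ferlaino, Mannarelli, Poli and Trabucco~\cite{Bland} approached these questions with a point-vortex equation at zero lag. They integrated the undamped orbits for a density made of three cosines, and described how a damping $\gamma$ drives the vortex to a density minimum in a time that grows with $1/\gamma$. The time evolution and the basins of attraction were left open. Vortex positions in small rotating supersolids have also been described through the phases of neighboring droplets~\cite{Alana1,Alana2}.

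For neutron stars, repinning has been treated as scattering on a single site~\cite{Sedrakian}. Haskell and Melatos~\cite{HaskellMelatos} converted a numerically computed cross section into a mean free path, assuming uncorrelated encounters. Simulations with many sites show hysteresis between unpinning and repinning~\cite{AntonelliHaskell,LinkLevin} and, for skyrmions, locking to lattice directions~\cite{Reichhardt}. On the mathematical side, the passage of a weakly damped orbit through the separatrix loops of one saddle is well understood~\cite{Neishtadt,NeishtadtOkunev}. Coexisting stationary and running states occur in flows on a torus~\cite{Baesens}, and Levi and Okunev~\cite{LeviOkunev} analyzed a tilted cellular flow in which almost all orbits run away.

Here we solve the weak-damping problem of Ref.~\cite{Bland} for a whole class of triangular densities, and in the presence of a lag $\bm U$. No assumption is made on the correlations between successive encounters. For lags of order $\gamma$, the profile $\rho$ enters the motion between droplets only through the velocity
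\be\label{eq:Ustar}
U_*=\frac{\hbar}{m}\,\frac{\gamma\,\Gamma}{6a\rsf}\,,\qquad \Gamma=\oint|\nabla\rho|\,dl\,.
\ee
Here $m$ is the atomic mass, $a$ the lattice spacing and $\rsf$ the superfluid density. The integral runs around one droplet, along the isodensity line through the saddle points. We show that, as $\gamma\to0$, the smallest lag at which a vortex can escape to infinity and the mean displacement of a vortex released in a droplet are
\be\label{eq:main}
U_\text{esc}=\Big(\sqrt{7/3}+o(1)\Big)U_*\,,\qquad
\overline{\bm R}=\frac{a}{2\sqrt3}\,\frac{\bm U}{U_*}\,.
\ee
Escape remains exceptional above $U_\text{esc}$. For every $\bm U/U_*$ outside a closed set of zero area, all vortices stop and the second formula holds.

Sec.~\ref{sec:methods} sets up the vortex equation with backflow. In Sec.~\ref{sec:vortex} we derive Eq.~\eqref{eq:main}, the basins and the capture time, and evaluate them for the three-cosine density. Sec.~\ref{sec:conclusion} discusses the meaning and the limits of the results.

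\section{Methods}\label{sec:methods}

We work in the rest frame of an infinite two-dimensional crystal and set $\hbar=m=1$. Let $J=\hat{\bm z}\times$ and $\bm e_k=(\cos\frac{k\pi}{3},\sin\frac{k\pi}{3})$, with $k$ taken modulo 6. The droplets sit on the lattice spanned by $a\bm e_0$ and $a\bm e_1$, whose cell has area $A=\sqrt3a^2/2$.

We make two assumptions on the density. First, it is smooth, positive and invariant under all symmetries of the lattice. Second, its critical points are nondegenerate and are only those imposed by symmetry: maxima at the lattice sites, saddles of density $\rsad$ at the midpoints of the bonds, and minima of density $\rho_\text{min}$ at the centers of the elementary triangles.

A neighboring maximum, saddle and minimum span a right triangle whose sides are mirror lines. The density is strictly monotonic on each side, so the level $\rho=\rsad$ is a single arc from the saddle to the opposite side. The reflections of this arc form a kagome network, possibly with curved edges. We call its hexagonal faces \emph{hills} and its triangular faces \emph{wells}. Each edge joins two saddles and separates a hill from a well.

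The vortex obeys the point-vortex law used in Ref.~\cite{Bland} (see also \cite{Groszek}),
\be\label{eq:velocity}
\frac{d\bm r}{dt}=(1-\gamma J)\Big(\nabla\Phi-\tfrac12J\nabla\log\rho\Big)\,.
\ee
We too hold the density fixed, but we retain the background phase $\Phi$. It solves the continuity equation $\nabla\cdot(\rho\nabla\Phi)=0$ with $\Phi-\bm U\cdot\bm r$ periodic. The cell average of the current is $\rsf\bm U$, which defines the superfluid density~\cite{Leggett,Saslow}. By the sixfold symmetry, $\rsf$ is a scalar.

Being divergence free and linear in $\bm U$, the current can be written as
\be
\rho\nabla\Phi=J\nabla(\bm F\cdot\bm\chi)\,,\qquad \bm F=-\rsf J\bm U\,.
\ee
The vector $\bm F$ is proportional to the mean Magnus force. The components of $\bm\chi$ solve $\nabla\cdot(\rho^{-1}\nabla\chi_i)=0$, with $\bm\chi-\bm r$ periodic and $\bm\chi(0)=0$. In the time variable $d\tau=dt/\rho$, Eq.~\eqref{eq:velocity} becomes
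\be\label{eq:flow}
\frac{d\bm r}{d\tau}=\bm X=-(\gamma+J)\nabla H\,,\qquad H=H_0-\bm F\cdot\bm\chi\,,\qquad H_0=\frac{\rho-\rsad}{2}\,.
\ee
Mixed gradient and Hamiltonian laws of this kind are familiar for Ginzburg--Landau vortices~\cite{SerfatyTice}. Eq.~\eqref{eq:flow} gives
\be\label{eq:loss}
dH=-\gamma|\nabla H|^2d\tau=-\gamma\,\nabla H\cdot J\,d\bm r\,,\qquad \nabla\cdot\bm X=-\gamma\nabla^2H\,.
\ee
Thus the energy lost along an orbit is $\gamma$ times the flux of $\nabla H$ through it, and there are no closed orbits for $\gamma>0$. For small $\bm F$ the stationary points are the slightly displaced critical points of $\rho$, and every bounded orbit converges to one of them. Only a set of zero area converges to saddles or maxima.

The backflow $\bm\chi-\bm r$ is not known explicitly, but symmetry supplies what we need. By uniqueness, $\bm\chi(S\bm r)=S\bm\chi(\bm r)$ for every symmetry $S$ of the crystal. Each critical point of $\rho$ is the only fixed point of some rotation $S$, hence
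\be\label{eq:chi}
\bm\chi(\bm r)=\bm r\quad\text{at all maxima, saddles and minima of }\rho\,.
\ee

The same property bounds the lag needed for unpinning. If $\bm n\cdot\bm r=d$ is a mirror line, then $\bm n\cdot\bm\chi-d$ vanishes on it, is periodic along it, and tends to $+\infty$ with $\bm n\cdot\bm r$. By the maximum principle it is positive for $\bm n\cdot\bm r>d$. Therefore $\bm\chi$ maps each elementary triangle of droplets into itself. On the boundary of the well centered at $\bm M$ it follows that $|\bm\chi-\bm M|\le a/\sqrt3$, and so
\[
H-H(\bm M)\ge\tfrac12(\rsad-\rho_\text{min})-|\bm F|a/\sqrt3\,.
\]
For any $\gamma\geq0$, a vortex placed at $\bm M$ therefore stays in its well if
\be\label{eq:Upin}
|\bm U|<U_\text{pin}\equiv\frac{\sqrt3}{2}\,\frac{\rsad-\rho_\text{min}}{a\rsf}\,.
\ee

Finally, for the isodensity lines of a hill we define
\be
D(h)=\frac16\oint_{H_0=h}|\nabla H_0|\,dl\,,\qquad D_0=D(0)=\frac{\Gamma}{12}\,,
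\ee
and we measure the lag by
\be
\bm w=\frac{a\bm F}{2\gamma D_0}=-\frac{J\bm U}{U_*}\,,\qquad b_k=\bm w\cdot\bm e_k\,.
\ee
Note that $b_{k+3}=-b_k$ and $b_{k-1}+b_{k+1}=b_k$.

\section{Analyzing the vortex capture and escape}\label{sec:vortex}

Unless stated otherwise, we let $\gamma\to0$ with $\bm w$ bounded, so that $\bm F=O(\gamma)$. The fate of a vortex is then decided close to the kagome network.

For $\gamma=\bm F=0$ the vortex circles hills counterclockwise and wells clockwise, which orients the edges. We say that an edge has type $k$ if its final saddle is displaced by $a\bm e_k/2$ from its initial one. At the end of such an edge two continuations exist: type $k+1$ along the same hill, and type $k-2$ along the same well.

Each edge is crossed at its midpoint by a mirror line. We call a short segment of this line the \emph{gate} of the edge. As a coordinate on the gate we use
\be\label{eq:xi}
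\xi=\frac{H-H(\bm s)}{\gamma D_0}-\frac12\,,
\ee
where $\bm s$ is the final saddle of the edge. By Eq.~\eqref{eq:chi}, $H(\bm s)=-\bm F\cdot\bm s$ exactly.

We now follow an orbit from one gate to the next. The lag displaces the saddle by $O(\gamma)$, and $H$ at the displaced saddle is $H(\bm s)+O(\gamma^2)$. In a neighborhood of fixed size, choose coordinates, smooth in the parameters, whose axes are the stable and unstable manifolds. Both coordinates are monotonic along orbits. Hence the part of an orbit within a distance $\eta$ of the saddle has length $O(\eta)$, and the side of the stable manifold on which the orbit arrives selects its exit. Away from the saddles, travel times are bounded and orbits depend smoothly on the parameters. So an orbit starting in a thin layer of fixed width around the network either ends at a saddle or reaches the next gate after a path of bounded length.

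If $\xi$ is bounded, this path converges, outside the $\eta$-neighborhood, to two half edges. Letting $\gamma\to0$ and then $\eta\to0$ in Eq.~\eqref{eq:loss}, we find that the energy lost is $\gamma[D_0+o(1)]$. In the same way the stable manifold loses $\gamma[D_0/2+o(1)]$ between the gate and the saddle, so it meets the gate at some $\xi_c=o(1)$. Orbits with $\xi>\xi_c$ follow the hill, and those with $\xi<\xi_c$ follow the well. If the new edge has type $k'$, the reference energy $H(\bm s)$ drops by $\gamma D_0b_{k'}$. The passage between gates is therefore described by the map
\be\label{eq:map}
T(\xi,k)=(\xi+b_{k'}-1,\;k')\,,\qquad
k'=\begin{cases}k+1\,,&\xi\ge0\,,\\ k-2\,,&\xi<0\,.\end{cases}
\ee
The errors in the new $\xi$ and in the switching point are $o(1)$, uniformly for bounded $\xi$ and $\bm w$. The density profile has dropped out.

\subsection{Orbits of the map}\label{sec:map}

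The map $T$ is a bijection, because the image determines $\xi$, and the sign of $\xi$ determines $k$. It is a piecewise translation, so it preserves length. Steps along a hill conserve
\be\label{eq:thetamap}
\theta=\xi+k-1-b_{k-1}\pmod 6\,,
\ee
and six of them lower $\xi$ by 6. One, two and three steps along a well change $\xi$ by $b_{k-2}-1$, $-b_k-2$ and $-3$. Thus an orbit that reaches $\xi<-|\bm w|$ stays on its well forever, with $\xi\to-\infty$. We call such an orbit trapped.

We first show that every orbit descending from $\xi=+\infty$ is trapped. Take $L>2|\bm w|$ and let $I=\{k=0,\ L\le\xi<L+6\}$. Each descending orbit visits $I$ once and is labeled by its value of $\theta$ there. Backward orbits from $I$ climb the hill and never return to $I$, so the sets $T^nI$, $n\in\mathbb Z$, are disjoint. Each of the six points with $\xi=0$ then belongs to at most one of them. In other words, at most six values of $\theta$ give an orbit that meets $\xi=0$. We call these values \emph{critical}.

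The critical values cut $I$ into finitely many half-open intervals, each translated rigidly by all powers of $T$. The images of one interval are disjoint and have a fixed length, so only finitely many meet any bounded range of $\xi$. Hence $|\xi|\to\infty$, and since the steps are bounded the sign of $\xi$ is eventually constant. It cannot be positive, because $\xi$ would then drop by 6 every six steps. So the orbit is trapped, and its final well is constant between consecutive critical values.

Next we ask whether any other orbits exist. The argument is the one used for interval exchanges~\cite{Keane} and for translation surfaces with poles~\cite{Tahar}. Every trapped orbit visits the set $I'=\{k\in\{0,1\},\ -L-3\le\xi<-L\}$ exactly once. The induced map $I\to I'$ is injective and translates finitely many half-open intervals. Both sets have length 6, so it is onto. Consequently the complement $Z$ of $\bigcup_nT^nI$ is bounded and invariant, and it is a finite union of half-open intervals.

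Suppose that $Z$ is not empty, and let $z$ be the left endpoint of one of its components. If $z$ has $\xi\ne0$, then $T$ translates a neighborhood of $z$, so $Tz$ is again a left endpoint. Likewise $T^{-1}z$ is a left endpoint unless it has $\xi=0$. There are finitely many left endpoints. So the orbit of $z$ is either periodic, or meets $\xi=0$ both at a negative and at a nonnegative time. In either case $\xi$ takes the same value twice, and summing Eq.~\eqref{eq:map} between the two visits gives
\be\label{eq:resonance}
\bm w\cdot(n_0\bm e_0+n_1\bm e_1)=N\qquad\text{for some integers } n_0,\ n_1,\ N\ge1\,.
\ee
Off these countably many lines, $Z$ is empty and every orbit of $T$ is trapped.

Since the switching point of the true flow is not exactly zero, we also consider \emph{generalized orbits}, which may take either continuation when $\xi=0$. Let $\mathcal E$ be the set of $\bm w$ for which some generalized forward orbit is not trapped. Off the lines \eqref{eq:resonance}, a generalized orbit meets $\xi=0$ at most once and is afterwards an orbit of $T$. Hence $\mathcal E$ is contained in these lines and has zero area.

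The set $\mathcal E$ is also closed. An untrapped orbit stays in $\xi\ge-|\bm w|$ and visits $[-|\bm w|,0]$, where we may start it. Given such orbits for $\bm w_j\to\bm w$, a diagonal subsequence converges to an untrapped generalized orbit for $\bm w$.

\subsection{Trapping and the escape threshold}\label{sec:threshold}

We return to Eq.~\eqref{eq:velocity} and prove the following. \emph{Let $\bm w$ range over a compact set disjoint from $\mathcal E$. For all sufficiently small $\gamma$, every vortex comes to rest within a distance of its starting point that is bounded independently of $\gamma$.}

An orbit that never meets the network stays in one hill or well, and there is nothing to prove. Any other orbit ends at a nearby saddle or reaches a gate with $\xi=O(1)$. On the boundary of a well, $H$ varies only by $O(\gamma)$. So there is a constant $L$ such that a vortex crossing a gate with $\xi<-L$ lies inside the well, below its boundary and its saddles, and converges to its minimum. It remains to bound the number of gates crossed before this happens. If no bound existed, there would be sequences $\gamma_j\to0$ and $\bm w_j\to\bm w\notin\mathcal E$ with ever longer strings of crossings at $\xi\ge-L$. By Eq.~\eqref{eq:map}, a diagonal subsequence would converge to an untrapped generalized orbit, a contradiction.

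We now show that $\mathcal E$ does not meet the disk $|\bm w|^2<7/3$. Suppose that it does, and relabel the directions so that $b_0$ is the largest of the $b_k$. Then $b_{\pm1}\ge0$ and $b_1+b_{-1}=b_0$. Each step raises $k$ by one modulo 3, so three consecutive steps raise $\xi$ by at most $b_{-1}+b_0+b_1-3=2b_0-3$. An untrapped orbit therefore needs $b_0\ge3/2$. With $\beta=\max(b_1,b_{-1})$ we have
\be
|\bm w|^2=b_0^2+\tfrac13(2\beta-b_0)^2\,.
\ee
In the disk $b_0<2$, and $\beta\ge1$ would give $|\bm w|^2\ge b_0^2+\frac13(2-b_0)^2\ge\frac94+\frac1{12}=\frac73$. Hence $b_{\pm1}<1$, and every step lowers $\xi$ except those onto type 0.

An untrapped orbit must at some time take the continuation along a well, from $\xi\le0$. If the edges of that well have odd types, $\xi$ keeps decreasing and the orbit is trapped. Otherwise the orbit arrives on type 0 with $\xi\le b_0-1$, and there are three possibilities.
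\begin{enumerate}
\item It follows the well, which requires $\xi\le0$. It then passes types $4$ and $2$ with negative $\xi$ and returns to type 0 with $\xi$ lowered by 3. This repeats forever.
\item It follows the hill to type 1 and then follows a well. That well has odd types.
\item It follows the hill to types 1 and 2. Then $\xi\le b_0+b_1+b_2-3=2b_1-3<-1$. It returns to type 0 with $\xi<b_0-2<0$, and the first case applies.
\end{enumerate}
The orbit is trapped in each case. This proves $\liminf U_\text{esc}/U_*\ge\sqrt{7/3}$, where $U_\text{esc}$ is the infimum of $|\bm U|$ over all lags, of any direction, that admit an unbounded forward orbit.

To see that the constant is sharp, take
\be\label{eq:ray}
\bm w=(3/2,\,-v)\,,\qquad v>\frac{1}{2\sqrt3}\,.
\ee
Here $b_0=3/2$ and $b_{-1}>1$, and $|\bm w|^2$ can be arbitrarily close to $7/3$. For $1-b_{-1}<\xi<0$ the map has the cycle
\be
(\xi,1)\to(\xi+b_{-1}-1,\,-1)\to(\xi+b_{-1}-\tfrac12,\,0)\to(\xi,1)\,,
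\ee
which avoids the switching point and advances the vortex by $a\bm e_0$. Fix such a $\xi$ and replace $\bm w$ by $(1+\epsilon)\bm w$ with $|\epsilon|$ small. The true orbit then reaches the translated gate at $\xi+3\epsilon+o(1)$, which is continuous in $\epsilon$. By the intermediate value theorem this equals $\xi$ for some $\epsilon=o(1)$. The resulting orbit repeats itself from cell to cell and is unbounded. The first formula in Eq.~\eqref{eq:main} follows.

By Eq.~\eqref{eq:loss}, the Floquet multiplier of this running orbit is $\exp(-\gamma\int\nabla^2H\,d\tau)$, integrated over one period. As $\gamma\to0$, the time spent in any fixed neighborhood of the saddles diverges, while the remaining time stays bounded. The orbit is therefore attracting if $\nabla^2\rho>0$ at the saddles, and repelling if $\nabla^2\rho<0$ there. In either case it persists, at the given $\gamma$, in an open window of lags. In the first case stable pinned and running vortices coexist at lags of order $\gamma$, whereas the bound \eqref{eq:Upin} on unpinning is independent of $\gamma$.

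\subsection{Basins of attraction}\label{sec:basins}

Consider a vortex released in the hill centered at the origin. To find its final well we extend the label \eqref{eq:thetamap} to the interior of the hill:
\be\label{eq:theta}
\theta(\bm r)=\frac1\gamma\int_0^{H(\bm r)}\frac{dh}{D(h)}+\varphi(\bm r)\pmod 6\,,\qquad
\varphi(\bm r)=\frac{1}{D(H_0(\bm r))}\int^{\bm r}|\nabla H_0|\,dl\,.
\ee
The last integral runs counterclockwise along the isodensity line, starting from the positive $x$-axis. On this hill the edge of type $k$ ends at $a\bm e_{k-1}/2$, and its gate has $\varphi=k-3/2$. By Eq.~\eqref{eq:xi}, the two definitions of $\theta$ thus agree up to $o(1)$ on a gate where $H$ is positive and of order $\gamma$. The function $\theta$ is a form of the pseudo-phase of separatrix-crossing theory~\cite{NeishtadtOkunev}. We show directly that it is conserved, up to $o(1)$, during the whole descent. The starting point may range over any compact subset of the open hill that excludes the center.

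Fix a small $\delta>0$. As long as $H_0\ge\delta$, the rate
\be
\frac{d\theta}{d\tau}=-\frac{|\nabla H|^2}{D(H)}+\bm X\cdot\nabla\varphi
\ee
is a smooth function of $\bm r$, $\gamma$ and $\bm F$, and it vanishes for $\gamma=\bm F=0$. Its term linear in $\gamma$ is $-\gamma\nabla H_0\cdot\nabla\varphi$, which is odd under $y\to-y$. Its term linear in $\bm F$ is odd under $\bm r\to-\bm r$, because the rate is invariant under $(\bm r,\bm F)\to(-\bm r,-\bm F)$. Both terms average to zero over an unperturbed orbit. So $\theta$ changes by $O(\gamma^2)$ per revolution, and by $O(\gamma)$ over the $O(1/\gamma)$ revolutions needed to reach $H_0=\delta$.

Below this level, consider a passage between consecutive gates that starts at $H=h$. Its length is bounded, so $H$ and $H_0$ stay within $c\gamma$ of $h$, where $c$ does not depend on $\delta$. For $h>c\gamma$, let $Q$ be the part of the strip $|H_0-h|\le c\gamma$ between the two gates, and $|Q|$ its area. The field $\nabla H_0$ has no flux through the gates, since they lie on mirror lines. By the divergence theorem, its flux through the orbit differs by $O(|Q|)$ from its flux $D(h')$ through any isodensity line in $Q$. Eq.~\eqref{eq:loss} then shows that the first term of $\theta$ decreases by $1+O(|Q|+\gamma)$, while $\varphi$ increases by exactly 1.

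Each passage lowers $H$ by at least $\gamma D_0/2$. There are thus $O(\delta/\gamma)$ passages, and each point lies in a bounded number of the strips. The total change of $\theta$, down to a level $H=L\gamma$ with $L$ a large constant, is bounded by a constant times $\delta$ plus the area of the layer $0\le H_0\le2\delta$ of the hill. Letting $\gamma\to0$ and then $\delta\to0$ proves the conservation of $\theta$.

From that level on, trapping takes a bounded number of steps of the map. If $\theta$ stays away from the critical values, $\xi$ stays away from zero, and the $o(1)$ errors do not affect the route. We conclude that, \emph{for fixed $\bm w$, the final well of a vortex released at $\bm r$ is the one that $T$ assigns to $\theta(\bm r)$, unless $\theta(\bm r)$ is within $o(1)$ of a critical value}. In the limit a droplet therefore feeds at most six wells, however large $\bm w$ is.

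At zero lag the critical values are the integers, and the vortex falls into the well of the first edge on which $\xi<0$. This gives the basins left open in Ref.~\cite{Bland}:
\be\label{eq:basins}
j<\theta(\bm r)<j+1\quad\Longrightarrow\quad \bm r(t)\to\frac a3(\bm e_j+\bm e_{j+1})\,,
\ee
again up to $o(1)$ margins in $\theta$. Inside a droplet they form six interleaved spirals.

\subsection{Mean displacement}\label{sec:mean}

We start from a sum rule that is exact for every $\gamma>0$ and every lag. Suppose that almost every orbit converges to a pinning site $\bm r_\infty(\bm r)$, and that $|\bm r_\infty-\bm r|$ is bounded. The basin $B$ of a site is then a bounded invariant set. For any smooth function $f$, the integral of $f$ over the image of $B$ under the flow is constant in time, so $\int_B\nabla\cdot(f\bm X)\,d^2r=0$. Taking for $f$ the components of $\bm r_\infty-\bm r$ gives
\[
\int_B(\bm r_\infty-\bm r)\,\nabla\cdot\bm X\,d^2r=\int_B\bm X\,d^2r\,.
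\]
We sum over the sites of one cell and use periodicity. Since $\nabla H$ has mean $-\bm F$, we obtain
\be\label{eq:sumrule}
-\gamma\int_\text{cell}(\bm r_\infty-\bm r)\,\nabla^2H\,d^2r=A\rsf\,(1-\gamma J)\,\bm U\,.
\ee

Now fix $\bm w\notin\mathcal E$. By Sec.~\ref{sec:threshold}, the sum rule applies for small $\gamma$, with uniformly bounded displacements. In the hill, $\theta$ is the sum of $\gamma^{-1}\int_0^{H_0}dh/D$, a function independent of $\gamma$, and a term $o(1)$. The Riemann--Lebesgue lemma shows that $e^{2\pi in\theta/6}$ tends weakly to zero for every integer $n\ne0$. So $\theta$ becomes uniformly distributed. It follows that $\bm r_\infty(\bm r)$ tends weakly, in the hill, to a constant $\overline{\bm R}$, the average over $\theta$ of the center of the final well. This is the limiting mean displacement from the droplet center for \emph{any} probability density of release points in the hill.

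To find $\overline{\bm R}$, we take one hill and two wells as the cell in Eq.~\eqref{eq:sumrule}, divide by $\gamma$ and pass to the limit. A point inside a well stays there for small $\gamma$, so $\bm r_\infty$ tends to the center of that well, and the wells contribute nothing by their threefold symmetry. On the hill, $\int\bm r\,\nabla^2H_0\,d^2r=0$ and $-\int\nabla^2H_0\,d^2r=6D_0=\Gamma/2$. Hence
\be\label{eq:mean}
\overline{\bm R}=\frac{2A\rsf}{\gamma\Gamma}\,\bm U=\frac{a}{2\sqrt3}\,\frac{\bm U}{U_*}\,,
\ee
which is the second formula in Eq.~\eqref{eq:main}. The mean is linear in the lag, although the individual final sites jump as the lag is varied.

For $|\bm w|<1$ this can be checked on the map. Every step lowers $\xi$, so the vortex falls into the well centered at $-aJ\bm e_k/\sqrt3$ with probability $(1-b_k)/6$. Since $\sum_kb_k\bm e_k=3\bm w$, the mean is $aJ\bm w/(2\sqrt3)$, in agreement with Eq.~\eqref{eq:mean}.

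\subsection{Capture time}\label{sec:time}

In this subsection $\gamma$ and $\bm U$ tend to zero at any relative rate, so $\bm w$ may diverge. Let the release point $\bm r_0$ have a bounded probability density, supported in a compact subset of a hill that excludes the center. Fix $\rho_1$ between $\rho_\text{min}$ and $\rsad$. We show that the vortex is captured with probability tending to one, and that the time $t_1$ at which it first reaches the density $\rho_1$ satisfies
\be\label{eq:time}
\gamma\,t_1\;\to\;2\int_{\rho_1}^{\rho(\bm r_0)}\frac{\oint|\nabla\rho|^{-1}dl}{\oint|\nabla\rho|\,dl}\;\rho\,d\rho
\qquad\text{in probability.}
\ee
The contours surround one maximum for $\rho>\rsad$ and one minimum for $\rho<\rsad$. The integral converges at $\rsad$ by the coarea formula.

On a compact family of closed orbits, the averaging theorem~\cite{AKN} states that $H$ follows the orbit average of Eq.~\eqref{eq:loss}, with error $O(\gamma)$ over times $O(1/\gamma)$. This is uniform for small $\bm F$. With $dt=\rho\,d\tau$, it gives the contribution of the ranges $|H_0|\ge\delta$ to Eq.~\eqref{eq:time}. We must show that the stage from $H_0=\delta$ to $H_0=-\delta$ is short, even though the vortex may cross many cells during it.

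Within one hill or well, $\bm F\cdot\bm\chi$ varies by $O(|\bm F|)$, and $H$ never increases. So during this stage the vortex stays in the layer $|H_0|\le2\delta$, and once it reaches $H_0=-\delta$ it cannot leave its well. Let $\alpha(\delta)$ be the area of the layer per cell, which tends to zero with $\delta$. Since $|\nabla\cdot\bm X|\le c\gamma$, the probability density folded into one cell is at most $c\,e^{c\gamma\tau}$, for a constant $c$. The expected $\tau$-time spent in the layer before $\tau=P/\gamma$ is thus at most $cPe^{cP}\alpha(\delta)/\gamma$. Choose $P$, independently of $\delta$, so that the stage begins before $(P-1)/\gamma$. By Markov's inequality, the stage lasts longer than $\sqrt{\alpha(\delta)}/\gamma$ with probability $O(\sqrt{\alpha(\delta)})$. Letting $\delta\to0$ proves both claims.

\subsection{Triangular toy model}\label{sec:triangular}

The density of Ref.~\cite{Bland}, with lengths in units of the inverse modulation wavenumber $1/q$, is
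\be
\rho=\rho_0(1+Cg)\,,\qquad g=\cos y+2\cos\frac{\sqrt3x}{2}\cos\frac y2\,,\qquad 0<C<\frac23\,.
\ee
It satisfies our assumptions with $a=4\pi/\sqrt3$. The maxima, saddles and minima have $g=3$, $-1$ and $-3/2$. One edge is the segment $y=\pi$, $|x|\le\pi/\sqrt3$, on which $|\nabla g|=\cos(\sqrt3x/2)$. Thus $\Gamma=8\sqrt3\,C\rho_0$. Restoring units and writing $f_\text{sf}=\rsf/\rho_0$, we find, to leading order in $\gamma$,
\be
U_\text{esc}=\sqrt{\frac73}\,\frac{\gamma C}{\pi f_\text{sf}}\frac{\hbar q}{m}\,,\qquad
U_\text{pin}=\frac{3C}{16\pi f_\text{sf}}\frac{\hbar q}{m}\,,\qquad
\overline{\bm R}=\frac{2\pi^2}{3}\frac{f_\text{sf}}{\gamma C}\frac{m\bm U}{\hbar q^2}\,.
\ee
Since $\nabla^2g=-g$ is positive at the saddles, the running orbits of Sec.~\ref{sec:threshold} are attracting.

The basins and the capture time require $\mathcal T(g)=\oint|\nabla g|^{-1}dl$ and $\mathcal D(g)=\oint|\nabla g|\,dl$. Set $\sigma=\sqrt{2g+3}$, $u=\cos^2(y/2)$ and $u_\pm=(\sigma\pm1)^2/4$. On a level line,
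\be
\frac{dl}{|\nabla g|}=\frac{|dy|}{|\partial_xg|}=\frac{|du|}{\sqrt{3u(1-u)(u_+-u)(u-u_-)}}\,.
\ee
A circuit in a hill covers $[u_-,1]$ four times. A circuit in the well centered at $(0,4\pi/3)$ covers $[u_-,u_+]$ twice. We recover the known density of states of the triangular lattice~\cite{Horiguchi},
\be
\mathcal T=\frac{8K(\mu)}{\sqrt{3\sigma}}\ \ (g>-1)\,,\qquad
\mathcal T=\frac{4K(1/\mu)}{\sqrt{3\sigma\mu}}\ \ (g<-1)\,,\qquad
\mu=\frac{(3-\sigma)(1+\sigma)^3}{16\sigma}\,,
\ee
where $K(\mu)=\int_0^{\pi/2}(1-\mu\sin^2s)^{-1/2}ds$. The divergence theorem and $\nabla^2g=-g$ give
\be
\mathcal D(g)=\int_g^3g'\,\mathcal T(g')\,dg'\ \ (g>-1)\,,\qquad
\mathcal D(g)=-\int_{-3/2}^gg'\,\mathcal T(g')\,dg'\ \ (g<-1)\,.
\ee
The label of the basins at zero lag, and the time needed to go from $g_0$ to $g_1$, are then
\be
\theta=\frac6\gamma\int_{-1}^{g}\frac{dg'}{\mathcal D(g')}+\varphi\,,\qquad
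t_1\simeq\frac{2m}{\gamma C\hbar q^2}\int_{g_1}^{g_0}(1+Cg)\frac{\mathcal T(g)}{\mathcal D(g)}\,dg\,.
\ee
The first expression is the damped counterpart of the conservative first integral of Ref.~\cite{Bland}. Near the droplet center $\mathcal D\simeq4\pi(3-g)$, and its level lines reduce to the logarithmic spirals of the linearized flow, as they should.

\section{Conclusion}\label{sec:conclusion}

We have determined where and when a weakly damped vortex stops in a triangular supersolid. At zero lag, Eqs.~\eqref{eq:basins} and \eqref{eq:time} answer the questions left open in Ref.~\cite{Bland}, for every density of the class considered. For lags of order $\gamma$, the motion between droplets follows the map \eqref{eq:map}, and the profile and its backflow only fix the unit $U_*$.

In a spinning-down system the lag is azimuthal and the Magnus force points outward. Eq.~\eqref{eq:mean} then says that a vortex released in a droplet is carried along the superflow, with no mean outward displacement at leading order. In this regime, sustained outward motion occurs only close to the lines \eqref{eq:resonance}. It begins at $\sqrt{7/3}\,U_*$, where pinned vortices are still stable.

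These statements concern one vortex obeying Eq.~\eqref{eq:velocity} in a rigid, infinite crystal. The bound \eqref{eq:Upin} and the sum rule \eqref{eq:sumrule} hold at finite damping. The other results are asymptotic, and we have not estimated their accuracy at the value $\gamma=0.05$ used in simulations, nor compared them with the extended Gross--Pitaevskii equation. The motion at lags comparable to the unpinning threshold, and the interaction between vortices, remain to be treated.

\begin{thebibliography}{99}
\bibitem{AndersonItoh} P.W. Anderson, N. Itoh, Nature \textbf{256}, 25 (1975).
\bibitem{Casotti} E. Casotti et al., Nature \textbf{635}, 327 (2024).
\bibitem{Poli} E. Poli et al., Phys. Rev. Lett. \textbf{131}, 223401 (2023).
\bibitem{Bland} T. Bland, F. Ferlaino, M. Mannarelli, E. Poli, S. Trabucco, \emph{Exploring pulsar glitches with dipolar supersolids}, Few-Body Syst. \textbf{65}, 81 (2024), arXiv:2407.03212.
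\bibitem{Alana1} A. Ala\~na, M. Modugno, P. Capuzzi, D.M. Jezek, arXiv:2405.05099.
\bibitem{Alana2} A. Ala\~na, M. Modugno, P. Capuzzi, arXiv:2606.07266.
\bibitem{Sedrakian} A. Sedrakian, Mon. Not. R. Astron. Soc. \textbf{277}, 225 (1995).
\bibitem{HaskellMelatos} B. Haskell, A. Melatos, \emph{Pinned vortex hopping in a neutron star crust}, arXiv:1510.03136.
\bibitem{AntonelliHaskell} M. Antonelli, B. Haskell, arXiv:2007.11720.
\bibitem{LinkLevin} B. Link, Y. Levin, Astrophys. J. \textbf{941}, 148 (2022).
\bibitem{Reichhardt} C. Reichhardt, D. Ray, C.J. Olson Reichhardt, arXiv:1501.04126.
\bibitem{Neishtadt} A. Neishtadt, Nonlinearity \textbf{30}, 2871 (2017).
\bibitem{NeishtadtOkunev} A. Neishtadt, A. Okunev, arXiv:2003.05828.
\bibitem{Baesens} C. Baesens, J. Guckenheimer, S. Kim, R.S. MacKay, Physica D \textbf{49}, 387 (1991).
\bibitem{LeviOkunev} M. Levi, A. Okunev, \emph{Thick Arnold tongues}, arXiv:2411.00175.
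\bibitem{Groszek} A.J. Groszek, D.M. Paganin, K. Helmerson, T.P. Simula, Phys. Rev. A \textbf{97}, 023617 (2018).
\bibitem{Leggett} A.J. Leggett, Phys. Rev. Lett. \textbf{25}, 1543 (1970).
\bibitem{Saslow} W.M. Saslow, Phys. Rev. Lett. \textbf{36}, 1151 (1976).
\bibitem{SerfatyTice} S. Serfaty, I. Tice, arXiv:1003.5864.
\bibitem{Keane} M. Keane, Math. Z. \textbf{141}, 25 (1975).
\bibitem{Tahar} G. Tahar, arXiv:1606.03705.
\bibitem{AKN} V.I. Arnold, V.V. Kozlov, A.I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd edn. (Springer, 2006), Ch.~6.
\bibitem{Horiguchi} T. Horiguchi, J. Math. Phys. \textbf{13}, 1411 (1972).
\end{thebibliography}

\end{document}
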